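\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\proof}{\noindent{\it Proof.} \ }
\newcommand{\qed}{\hspace*{\fill}{\bf q.e.d.}\par\medskip}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On a theorem of Kurano and Matsuoka on existence of negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(a,b,c)\neq(1,1,1)$ be pairwise coprime positive integers.
Kurano and Matsuoka showed that, if $(a+b+c)^2>abc$, a dimension count
produces a negative curve on the blow-up of $\mathbb{P}(a,b,c)$ at the
point given by the monomial curve $(t^a,t^b,t^c)$. They also determined
when the count succeeds in a degree divisible by $abc$.
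We give a short proof of their whole theorem, without generating functions
and without descent. If $abc$ is a square, the count succeeds in the explicit
degree $abc-1$.
\end{abstract}

\section{Introduction}

Let $k$ be any field, and let $\fp\subset k[x,y,z]$ be the prime ideal of the
curve $(t^a,t^b,t^c)$, where $a$, $b$, $c$ are pairwise coprime positive integers.
A special case of a question of Cowsik~\cite{Cow} asks whether the symbolic Rees ring
\[
R_s(\fp)=\bigoplus_{r\ge0}\fp^{(r)}T^r
\]
is Noetherian. Huneke~\cite{Hu} found a criterion for this.
In 1994, Goto, Nishida and Watanabe~\cite{GNW} found the first triples for which
it fails in characteristic zero, and Kurano~\cite{K26} has recently added
$(5,103,169)$ to the list.

Cutkosky~\cite{Cu} translated the question into the geometry of the blow-up $X$
of the weighted projective plane $\mathbb{P}(a,b,c)$ at $V_+(\fp)$.
He proved that $R_s(\fp)$ is Noetherian if $(a+b+c)^2>abc$, and also if $k$ has
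positive characteristic and $X$ carries a negative curve.
Kurano and Matsuoka~\cite[Theorem~4.3]{KM} then proved that, if $(a+b+c)^2>abc$
and $(a,b,c)\neq(1,1,1)$, a negative curve can be found by counting monomials.
For later work on negative curves, see \cite{GGK} and \cite{K21}.
We know of no other proof of their theorem in the literature.

Their proof has three steps. A generating function argument, due to
K.-i.~Watanabe, gives the Hilbert function of $k[x,y,z]$ on each residue class
modulo $abc$. A descent in three cases solves some equations of Markoff type.
Separate estimates then give the several implications of the theorem.
We keep their plan, and replace these steps by one average, one Jacobi symbol
and one identity, respectively.

In Section~\ref{sec2}, we recall the conditions (C1), (C2), (C3) of \cite{KM}
and prove the implications between them.

In Section~\ref{sec3}, we prove the theorem of Kurano and Matsuoka
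(cf.\ Theorem~\ref{main}). The only facts quoted there are the values of the
Jacobi symbols of $-1$ and $2$, and the density modulo $1$ of the positive
multiples of an irrational number.
The sources of the ideas are given in Remark~\ref{credit}.

In Section~\ref{sec4}, which is independent of the rest, we also give a short
proof of the result of \cite{KM} that links symbolic Rees rings to Hilbert's
fourteenth problem (cf.\ Theorem~\ref{hilbert}).

\section{Symbolic powers and negative curves}\label{sec2}

In this section and the next, $a$, $b$, $c$ are pairwise coprime positive integers,
and $S=k[x,y,z]$ is graded by giving $x$, $y$, $z$ the degrees $a$, $b$, $c$.
We write
\[
\xi=abc,\qquad \eta=a+b+c,\qquad s=\sqrt{abc},\qquad d(n)=\dim_kS_n .
\]
The ideal $\fp$ is the kernel of the map $S\to k[t]$ sending $x$, $y$, $z$ to
$t^a$, $t^b$, $t^c$, and $\fp^{(r)}=\fp^rS_\fp\cap S$.

Let $X$ be the blow-up of $\operatorname{Proj}S$ at the smooth point $V_+(\fp)$,
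with exceptional curve $E$. It is a normal projective surface on which every Weil
divisor is $\mathbb{Q}$-Cartier. If $0\neq f\in S_n$ vanishes to order exactly
$\mu$ at $V_+(\fp)$, then the proper transform of the divisor of $f$ has
self-intersection number $n^2/\xi-\mu^2$ (see \cite{Cu}).
A {\em negative curve} is a reduced irreducible curve $C\ne E$ on $X$ with $C^2<0$.

\begin{Definition}
\begin{rm}
Following \cite[Definition~3.6]{KM}, we consider three conditions.
\begin{itemize}
\item[(C1)] $X$ carries a negative curve.
\item[(C2)] $d(n)>r(r+1)/2$ for some positive integers $n$, $r$ with $n<sr$.
\item[(C3)] (C2) holds with an $n$ divisible by $\xi$.
\end{itemize}
\end{rm}
\end{Definition}

The next lemma is standard. The coordinates in its proof are the usual ones on
the torus (cf.\ \cite[Section~2]{K21}).

\begin{Lemma}\label{implications}
We have {\rm (C3)} $\Rightarrow$ {\rm (C2)} $\Rightarrow$ {\rm (C1)}.
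Moreover, $[\fp^{(r)}]_n\neq0$ for any $n$, $r$ as in {\rm (C2)}.
\end{Lemma}

\proof
The first implication is trivial. Let $n$, $r$ be as in (C2).
Choose a basis $u$, $v$ of the group of Laurent monomials of degree $0$,
and a monomial $M$ of degree $n$. The linear map
\[
S_n\longrightarrow k[u^{\pm1},v^{\pm1}]/(u-1,v-1)^r,\qquad f\longmapsto f/M,
\]
has a target of dimension $r(r+1)/2$, so it kills some $f\neq0$.
Since $u-1$ and $v-1$ lie in $\fp S_\fp$, we have $f\in\fp^{(r)}$.
The proper transform of the divisor of $f$ is effective, does not contain $E$,
and has self-intersection number at most $n^2/\xi-r^2<0$.
Distinct curves have non-negative intersection number, so one of its components
is a negative curve.
\qed

\section{The case where $a+b+c>\sqrt{abc}$}\label{sec3}

We first count the monomials in the degrees that we need.

\begin{Lemma}\label{count}
For every positive integer $q$,
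\[
2d(\xi q)=\xi q^2+\eta q+2
\qquad\mbox{and}\qquad
2d(\xi q-1)=\xi q^2+(\eta-2)q .
\]
\end{Lemma}

\proof
Let $n$ be $\xi q$ or $\xi q-1$. In a monomial of degree $n$, the exponent $l$ of
$z$ satisfies $0\le l<abq$, with the single exception of $z^{abq}$ when $n=\xi q$.

Fix $l$ with $0\le l<abq$. Since $a$ and $b$ are coprime, there is a unique pair
$(i,j)$ with
\[
0\le i<b,\qquad 0\le j<a,\qquad ai+bj\equiv n-cl \pmod{ab}.
\]
The monomials of degree $n$ with this $l$ are the $x^{i+be}y^{j+af}z^l$ with
$e,f\ge0$ and $e+f=(n-cl-ai-bj)/ab$. This quotient is an integer, and it is at
least $-1$ because $n-cl\geq0$ and $ai+bj<2ab$. So their number is
\[
\frac{n-cl-ai-bj+ab}{ab}.
\]
As $l$ runs through its $abq$ values, every pair $(i,j)$ occurs $q$ times, since
$c$ is prime to $ab$. To sum over $l$, we replace $l$, $i$, $j$ by their averages.
The sum is
\[
q\left(n-\frac{c(abq-1)}2-\frac{a(b-1)}2-\frac{b(a-1)}2+ab\right)
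=q\left(n+\frac{\eta-\xi q}{2}\right).
\]
Adding $1$ for $z^{abq}$ when $n=\xi q$, we obtain both formulas.
\qed

The second lemma is needed only for the square case of Theorem~\ref{main}~(3).
Recall that, for a positive odd integer $N$, the Jacobi symbols of $-1$ and $2$
modulo $N$ are $(-1)^{(N-1)/2}$ and $(-1)^{(N^2-1)/8}$ (\cite[Chapter~5]{IR}).
In particular, if $N\equiv5 \pmod 8$, then $-8$ has symbol $-1$ and is not a
square modulo $N$.

\begin{Lemma}\label{gap}
If $s\in\ZZ$ and $(a,b,c)\neq(1,1,1)$, then $\eta-s$ is an even integer other than $2$.
\end{Lemma}

\proof
Being pairwise coprime, $a$, $b$, $c$ are squares $\alpha^2$, $\beta^2$, $\gamma^2$
of positive integers, at most one of which is even. After a permutation,
$\alpha$ and $\beta$ are odd and $\alpha\ge\beta$. Then
\[
\eta-s=\alpha^2+\beta^2+\gamma^2-\alpha\beta\gamma\equiv\gamma^2-\gamma\equiv0\pmod 2 .
\]
Suppose $\eta-s=2$. If $\alpha=1$, then $\beta=1$ and $\gamma^2=\gamma$, which is
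the excluded triple. So $N=\alpha^2-4$ is positive, and $N\equiv5\pmod 8$.
But the equation $\eta-s=2$ can be written as
\[
(2\gamma-\alpha\beta)^2+8=(\alpha^2-4)(\beta^2-4),
\]
which makes $-8$ a square modulo $N$. This is impossible.
\qed

\begin{Theorem}[Kurano--Matsuoka]\label{main}
Suppose that the pairwise coprime positive integers $a$, $b$, $c$ are not all
equal to $1$. Over any field $k$, the following hold.
\begin{enumerate}
\item[(1)] For $\sqrt{abc}\notin\ZZ$, {\rm (C3)} is equivalent to $(a+b+c)^2>abc$.
\item[(2)] For $\sqrt{abc}\in\ZZ$, {\rm (C3)} is equivalent to $(a+b+c)^2>9abc$.
\item[(3)] The inequality $(a+b+c)^2>abc$ implies {\rm (C2)}, and hence the
existence of a negative curve.
\end{enumerate}
\end{Theorem}

\proof
We prove (1) and (2) together. For $n=\xi q$, the inequality $n<sr$ means $r>sq$,
and it is enough to test the least such integer $r$.
Write it as $r=sq+\theta_q$, where $0<\theta_q\le1$. By Lemma~\ref{count},
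\begin{equation}\label{key}
2d(\xi q)-r(r+1)=\bigl(\eta-(1+2\theta_q)s\bigr)q+(2-\theta_q-\theta_q^2).
\end{equation}
The left side is an even integer, and $0\le 2-\theta_q-\theta_q^2<2$.
Hence the left side is positive exactly when $\eta>(1+2\theta_q)s$. Therefore
\[
\mbox{(C3)}\quad\Longleftrightarrow\quad
\eta>\Bigl(1+2\inf_{q\ge1}\theta_q\Bigr)s .
\]
If $s\notin\ZZ$, then $s$ is irrational, its positive multiples are dense modulo
$1$, and the infimum is $0$. If $s\in\ZZ$, every $\theta_q$ is $1$.
This gives (1) and (2).

For (3), let $\eta>s$. By (1) we may assume $s\in\ZZ$, and then $\eta-s\geq4$ by
Lemma~\ref{gap}. Take $n=\xi-1$ and $r=s$. Then $0<n<sr$, and Lemma~\ref{count}
with $q=1$ gives
\[
2d(n)-r(r+1)=\eta-s-2>0 .
\]
Thus (C2) holds, and Lemma~\ref{implications} provides a negative curve.
\qed

\begin{Remark}
\begin{rm}
For $(a,b,c)=(4,9,25)$, we have $s=30$ and $\eta=38$, so (C3) fails.
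The proof of (3) gives $d(899)=468>465=30\cdot31/2$.
Hence $[\fp^{(30)}]_{899}\neq0$ over every field.
\end{rm}
\end{Remark}

\begin{Remark}\label{credit}
\begin{rm}
The closest earlier work is \cite[Section~4]{KM}. From it we have taken the use of
parity and of approximation to $s$ in (1), the idea of choosing $n=sr-1$ in (3),
and the observation that small values of $\eta-s$ must then be excluded.
The identity (\ref{key}) replaces its three separate arguments for (1) and (2).
The single pair $(n,r)=(\xi-1,s)$ replaces its passage to large degrees in (3).

Lemma~\ref{count} takes the place of \cite[Lemma~4.1]{KM}. Its formulas are
classical; see \cite{BCS} for the work of Ehrhart and of Sert\"oz and \"Ozl\"uk.
The count for fixed $l$ is Popoviciu's formula, and summing it over the third
exponent is a known device (cf.\ \cite{BCS}, \cite{HSV}).
In our degrees the sum runs over complete periods, so an average evaluates it.

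Lemma~\ref{gap} takes the place of the descent in \cite[Lemma~4.2]{KM}.
The factorization in its proof is well known (cf.\ \cite[(1.2)]{CWX}).
The idea of applying quadratic residue symbols to it is borrowed from
Ghosh and Sarnak~\cite{GS}, who used it to find Markoff surfaces without
integral points.
\end{rm}
\end{Remark}

\section{Relation to Hilbert's fourteenth problem}\label{sec4}

We now allow arbitrary positive integers $a_1,\ldots,a_m$.
Put $S=k[x_1,\ldots,x_m]$, and let $\fp$ be the kernel of the map $S\to k[t]$,
$x_i\mapsto t^{a_i}$. Consider the polynomial ring
$B=k[\alpha_1,\alpha_2,\beta_1,\ldots,\beta_m,t]$ and the $k$-algebra map
\[
\sigma:S[T]\longrightarrow B[\alpha_1^{-1}],\qquad
\sigma(x_i)=t^{a_i}+\alpha_1\beta_i,\qquad \sigma(T)=\alpha_2/\alpha_1 .
\]
The substitution $\alpha_1=1$, $\alpha_2=T$, $\beta_i=x_i$, $t=0$ defines a left
inverse $\rho$ of $\sigma$, so $\sigma$ is injective.
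Let $L$ be the field of fractions of its image.

The following is \cite[Theorem~2.1]{KM}. It turns every non-Noetherian $R_s(\fp)$
into a counterexample to Hilbert's fourteenth problem.

\begin{Theorem}[Kurano--Matsuoka]\label{hilbert}
We have $L\cap B=\sigma(R_s(\fp))$.
\end{Theorem}

\proof
Let $G\in L\cap B$, say $\sigma(P)=G\sigma(Q)$ with $Q\neq0$. Then $P=\rho(G)Q$,
so $G=\sigma(\rho(G))$. Thus $L\cap B=\sigma(S[T])\cap B$.
For $f_r\in S$, the element
\[
\sigma\Bigl(\sum_r f_rT^r\Bigr)=\sum_r\sigma(f_r)\alpha_1^{-r}\alpha_2^r
\]
lies in $B$ exactly when $\alpha_1^r$ divides $\sigma(f_r)$ for all $r$.
For $0\ne f\in S$, the exponent of the highest power of $\alpha_1$ dividing
$\sigma(f)$ is the order of $f$ at the point $e=(t^{a_1},\ldots,t^{a_m})$ of affine
space over $k(t)$. It remains to see that this equals the order of $f$ in the
local ring $S_\fp$.

Put $\deg x_i=a_i$ and $\delta=\gcd(a_1,\ldots,a_m)$. Choose a basis
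$u_1,\ldots,u_{m-1},w$ of the group of Laurent monomials with $\deg u_i=0$ and
$\deg w=\delta$. Then $S_\fp$ is the local ring of $k(w)[u_1,\ldots,u_{m-1}]$ at
$u=(1,\ldots,1)$, while $e$ is the point $u=(1,\ldots,1)$, $w=t^\delta$ of the torus.
Multiplying $f$ by a Laurent monomial changes neither order, so we may write
\[
f=\sum_I g_I(w)(u-1)^I,\qquad g_I\in k[w],
\]
in multi-index notation. Since $t^\delta$ is transcendental over $k$, no non-zero
$g_I$ vanishes at $t^\delta$. Hence both orders equal
$\min\{\,|I| : g_I\neq0\,\}$.
\qed

\begin{thebibliography}{99}

\bibitem{BCS}
T.~C.~Brown, W.-S.~Chou and P.~J.-S.~Shiue,
{\em On the partition function of a finite set},
Australas.\ J.\ Combin.\ {\bf 27} (2003), 193--204.

\bibitem{CWX}
J.-L.~Colliot-Th\'el\`ene, D.~Wei and F.~Xu,
{\em Brauer--Manin obstruction for Markoff surfaces},
Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) {\bf 21} (2020), 1257--1313.

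\bibitem{Cow}
R.~C.~Cowsik,
{\em Symbolic powers and number of defining equations},
Algebra and its applications (New Delhi, 1981), Dekker, 1984, 13--14.

\bibitem{Cu}
S.~D.~Cutkosky,
{\em Symbolic algebras of monomial primes},
J.\ Reine Angew.\ Math.\ {\bf 416} (1991), 71--89.

\bibitem{GS}
A.~Ghosh and P.~Sarnak,
{\em Integral points on Markoff type cubic surfaces},
Invent.\ Math.\ {\bf 229} (2022), 689--749; arXiv:1706.06712.

\bibitem{GGK}
J.~Gonz\'alez-Anaya, J.~L.~Gonz\'alez and K.~Karu,
{\em The geography of negative curves}, arXiv:2104.03950.

\bibitem{GNW}
S.~Goto, K.~Nishida and K.-i.~Watanabe,
{\em Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and
counterexamples to Cowsik's question},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 120} (1994), 383--392.

\bibitem{HSV}
T.-X.~He, P.~J.-S.~Shiue and R.~Venkat,
{\em On the solutions of three variable Frobenius related problems using order
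reduction approach}, arXiv:2106.11449.

\bibitem{Hu}
C.~Huneke,
{\em Hilbert functions and symbolic powers},
Michigan Math.\ J.\ {\bf 34} (1987), 293--318.

\bibitem{IR}
K.~Ireland and M.~Rosen,
{\em A classical introduction to modern number theory}, second edition,
Graduate Texts in Mathematics {\bf 84}, Springer, 1990.

\bibitem{K21}
K.~Kurano,
{\em Equations of negative curves of blow-ups of Ehrhart rings of rational convex
polygons}, arXiv:2101.02448.

\bibitem{K26}
K.~Kurano,
{\em Symbolic Rees algebras of space monomial primes of degree $5$},
arXiv:2601.15692.

\bibitem{KM}
K.~Kurano and N.~Matsuoka,
{\em On finite generation of symbolic Rees rings of space monomial curves and
existence of negative curves},
J.\ Algebra {\bf 322} (2009), 3268--3290; arXiv:0801.3896.

\end{thebibliography}

\end{document}
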